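\documentclass[11pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\IntQ}{\textnormal{Int}_{\Q}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\oQp}{\overline{\Q}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}

\title{Polynomial overrings of $\Z[X]$ and\\ integer-valued polynomials on matrices}
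\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in any number of variables, the rings between $\Z[X]$ and $\Q[X]$ all of whose polynomial overrings are rings of integer-valued polynomials on sets of $p$-adic matrices, and we classify these overrings. The ring $\Int(\Z)$ is one of them, whereas $\IntQ(M_n(\Z))$ is not for $n\geq2$. If limits of matrices are allowed, the restriction disappears: the rings between $\Z[X]$ and $\Q[X]$ which meet $\Q$ in $\Z$ correspond bijectively to the points of a profinite completion of the set of integer matrices.
\end{abstract}

\noindent{\small\textbf{MSC Classification codes}: 13F20, 13B30, 13F45, 11C20, 46S10}

\section*{Introduction}

Chabert and Peruginelli \cite[Thm 6.2]{CP} proved that the rings lying between
$$\Int(\Z)=\{f\in\Q[X]\mid f(\Z)\subseteq\Z\}$$
and $\Q[X]$ correspond bijectively to the families $(F_p)_p$ of closed subsets $F_p\subseteq\Z_p$. The ring attached to a family is defined by the conditions $f(F_p)\subseteq\Z_p$. Descriptions of the same kind, with subsets of $\C_p$, have since been found for the Dedekind domains \cite{PerStacked} and for the integrally closed Noetherian domains \cite{ChP} between $\Z[X]$ and $\Q[X]$. Earlier, Loper and Tartarone \cite{LT} had described the integrally closed rings in this interval by means of valuations. All these results concern integrally closed rings in one variable.

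To reach rings which are not integrally closed, we evaluate polynomials at matrices, and we allow any number of variables. One would hope that every ring between $\Z[X]$ and $\Q[X]$ is defined by sets of $p$-adic matrices. This is false, and our first purpose is to find the exact range of validity. The theorem of \cite{CP} extends to the polynomial overrings of a ring $A$ if and only if the $p$-adic points of $A$ are algebraic and $A$ is locally the intersection of a seminormal ring with the ring of a single matrix (Theorem~\ref{main}). Our second purpose is to treat the remaining rings. Every ring between $\Z[X]$ and $\Q[X]$ which meets $\Q$ in $\Z$ consists of the polynomials which are integer-valued at a unique point of a profinite space, built from integer matrices as $\hZ$ is built from integers (Theorem~\ref{all}).

\section{Matrices and $p$-adic completions}

We fix $d\geq1$ and write $X=(X_1,\dots,X_d)$. Let $\cR$ be the set of rings between $\Z[X]$ and $\Q[X]$ and, for a prime $p$, let $\cR_p$ be the set of those containing $\Z_{(p)}$. A {\em polynomial overring} of $A\in\cR$ is a ring between $A$ and $\Q[X]$. For $R\in\cR$ and for any family of rings $R(p)\in\cR_p$, we have
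\begin{equation}\label{loc}
R=\bigcap_p R_{(p)}\qquad\textrm{and}\qquad\Big(\bigcap_q R(q)\Big)_{(p)}=R(p).
\end{equation}
The second equality holds because every $f\in\Q[X]$ has a multiple $sf\in\Z[1/p][X]$ with $s$ prime to $p$.

By a {\em matrix} over $\Lambda=\Z$ or $\Z_p$ we mean a $d$-tuple of commuting elements of $M_n(\Lambda)$, the size $n$ being arbitrary. Over $\Z$ we require $n\geq1$. Over $\Z_p$ we also allow the empty matrix, which imposes no condition. For a set $\cS$ of matrices over $\Lambda$, put
$$\IntQ(\cS)=\{f\in\Q[X]\mid f(M)\textrm{ has its entries in }\Lambda\textrm{ for all }M\in\cS\}.$$

\begin{Def}
A ring $R\in\cR$ is {\em matricial} if $R=\bigcap_p\IntQ(\cS_p)$, where each $\cS_p$ is a set of matrices over $\Z_p$. By (\ref{loc}), we then have $R_{(p)}=\IntQ(\cS_p)$.
\end{Def}

\noindent{\bf Notation}. Given $A\in\cR$ and a prime $p$, we set $\hA=\varprojlim A/p^kA$ and $B=\hA[1/p]$. Thus $B$ is a Banach $\Q_p$-algebra with unit ball $\hA$. An ideal of $B$ is {\em cofinite} if it is closed and of finite codimension over $\Q_p$.

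\medskip

The natural map $\iota:\Q[X]\to B$ has dense image and induces an isomorphism $\Q[X]/A_{(p)}\cong B/\hA$. Hence the polynomial overrings $R$ of $A_{(p)}$ correspond bijectively to the rings $T$ between $\hA$ and $B$, by
\begin{equation}\label{dict}
T=\iota(R)+\hA=\overline{\iota(R)},\qquad R=\iota^{-1}(T).
\end{equation}
This correspondence preserves intersections.

Let $\cX$ be the Berkovich spectrum of $B$, that is, the set of its bounded multiplicative seminorms $x:f\mapsto|f(x)|$, with the topology of pointwise convergence. Here $f(x)$ is the image of $f$ in the completed quotient field of $B/\ker x$. We recall the following facts \cite[Thm 1.2.1, Cor.\ 1.2.4, Thm 1.3.1, Thm 7.4.1]{Ber}, valid for every non-zero commutative Banach $\Q_p$-algebra.

\smallskip
$\bullet$ $\cX$ is a non-empty compact space, and $f\in B$ is a unit if and only if it has no zero on $\cX$.

$\bullet$ $\max_{x\in\cX}|f(x)|=\lim_n\|f^n\|^{1/n}$ for every $f\in B$.

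$\bullet$ (Shilov's idempotent theorem.) For every clopen $U\subseteq\cX$, there is a unique idempotent $e_U\in B$ equal to $1$ on $U$ and to $0$ elsewhere.

\smallskip
\noindent In particular, the set $J$ of topologically nilpotent elements of $B$ is
$$J=\{f\in B\mid |f(x)|<1\textrm{ for all }x\in\cX\}.$$
If $I$ is a cofinite ideal, its zero set $Z(I)\subseteq\cX$ is finite and indexes the local factors of the Artinian ring $B/I$. So an idempotent which vanishes on $Z(I)$ belongs to $I$.

\medskip

In Section 2 we read the matricial property in $B$ and find two obstructions to it (Example~\ref{counter} and Proposition~\ref{necalg}). Section 3 settles the local case (Theorem~\ref{local}). In Section 4 we globalize (Theorem~\ref{main}), and we make the classification explicit for a class of rings which includes $\Int(\Z)$ (Theorem~\ref{explicit}). Section 5 deals with arbitrary rings (Theorem~\ref{all}).

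\section{Generalities about matricial rings}

The rings $\IntQ(M)$ are pullbacks of orders; compare \cite{PerFinite}, where such pullbacks are used to study integer-valued polynomials on algebras.

\begin{Lem}\label{pullback}
Under $(\ref{dict})$, the rings $\IntQ(M)\supseteq A$, where $M$ is a matrix over $\Z_p$, correspond to the rings $T$ which contain a cofinite ideal $I$. One may take $M$ of size at most $\dim B/I$. Consequently, a polynomial overring of $A_{(p)}$ is matricial if and only if the corresponding ring $T$ satisfies
\begin{equation}\label{sep}
T=\bigcap_{I\ \mathrm{cofinite}}(T+I).
\end{equation}
\end{Lem}

\begin{proof}
If $A\subseteq\IntQ(M)$, evaluation at $M$ extends to a continuous homomorphism $\rho:B\to M_n(\Q_p)$. The ring $T=\rho^{-1}(M_n(\Z_p))$ corresponds to $\IntQ(M)$ and contains $\ker\rho$.

Conversely, let $T\supseteq I$. Then $I'=\bigcap_kp^kT$ is a closed ideal of $B$ containing $I$. The ring $O=T/I'$ is the unit ball of a norm on the finite-dimensional space $B/I'$, hence a lattice. Let $M$ represent multiplication by $X_1,\dots,X_d$ in a basis of $O$. Then $f(M)$ has integral entries if and only if $fO\subseteq O$, that is, $\iota(f)\in T$.
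\end{proof}

We also call $T$ {\em matricial} when (\ref{sep}) holds.

\begin{Ex}\label{counter}
Let $d=1$ and $E=\{0\}\cup\{p^k\mid k\geq2\}\subset\Z_p$. Let $T$ be the set of continuous functions $f:E\to\Z_p$ such that
$$f(p^k)\equiv f(0)\pmod p\ \textrm{ for all }k\geq2,\qquad\sum_{k\geq2}\big(f(p^k)-f(0)\big)\equiv0\pmod{p^2}.$$
Modulo $p^2$ the sum is finite, and it obeys the Leibniz rule on the functions satisfying the first condition. So $T$ is a ring. Let $R=\{f\in\Q[X]\mid f|_E\in T\}\in\cR_p$. Since $\Q[X]$ is dense in $C(E,\Q_p)$ \cite{Kap} and $p^2C(E,\Z_p)\subseteq T\subseteq C(E,\Z_p)$, we have $\widehat R=T$ and $B=C(E,\Q_p)$.

The characteristic functions $\delta_k$ of the points $p^k$ are orthogonal idempotents, so any cofinite ideal $I$ contains $\delta_k$ for some $k>2$. Then
$$p\delta_2=(p\delta_2-p\delta_k)+p\delta_k\in T+I,\qquad\textrm{while }p\delta_2\notin T.$$
Thus $R$ is not matricial. Now $R$ contains $\IntQ(M_n(\Z))$ for every $n\geq2$, because $(f(a)-f(0))/a$ is an entry of the value of $f$ at $\left(\begin{smallmatrix}a&1\\0&0\end{smallmatrix}\right)$. Hence {\em the theorem of \cite{CP} does not extend to $\IntQ(M_n(\Z))$, even with matrices of unbounded size}.
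\end{Ex}

The second obstruction comes from transcendental points.

\begin{Def}
A ring $A\in\cR$ has {\em algebraic points} if, for every prime $p$ and every complete valued extension $L$ of $\Q_p$, each $\alpha\in L^d$ such that $|f(\alpha)|\leq1$ for all $f\in A$ has its coordinates algebraic over $\Q_p$.
\end{Def}

This property passes to polynomial overrings.

\begin{Prop}\label{necalg}
If every polynomial overring of $A$ is matricial, then $A$ has algebraic points.
\end{Prop}

\begin{proof}
Let $\alpha\in L^d$ be as in the definition, and assume that $\alpha_1$, say, is transcendental over $\Q_p$. We may replace $A$ by $\{f\in\Q[X]\mid|f(\alpha)|\leq1\}$. Then $B$ is the closure of $\Q_p[\alpha]$ in $L$.

For every $y\in\cX$ there is a $\Q_p$-algebra homomorphism $\chi_y:B\to\oQp$ such that
\begin{equation}\label{chi}
|\chi_y(f)|\leq|f(y)|\quad\textrm{for all }f\in B.
\end{equation}
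Indeed, the ring $T=\{f\mid|f(y)|\leq1\}\neq B$ is matricial, so some homomorphism $B\to M_n(\Q_p)$ with $n\geq1$ maps it into $M_n(\Z_p)$. A common eigenvector gives $\chi_y$ with $|\chi_y|\leq1$ on $T$. Applying this to the elements $p^kf^m$ ($k\in\Z$, $m\geq1$) yields (\ref{chi}).

Let $\chi$ be the homomorphism attached to the absolute value of $L$. Evaluating the minimal polynomial of $\chi(\alpha_1)$ at $\alpha_1$, we get a non-zero $u\in B$ with $\chi(u)=0$. Let $s\in\oQp$ with $|s|<|u|$, and let $P$ be its minimal polynomial over $\Q_p$, of degree $n$. Then $|\chi(P(u))|=|s|^n<|u|^n=|P(u)|$. Since (\ref{chi}) is an equality for units, $P(u)$ is not a unit, and so it vanishes at some $y_s\in\cX$. Thus $|Q(u)(y_s)|=|Q(s)|$ for every one-variable polynomial $Q$ over $\Q_p$.

Let $s$ tend to an element $t\in\C_p\setminus\oQp$ with $|t|<|u|$. A cluster point $y$ of the $y_s$ satisfies $|Q(u)(y)|=|Q(t)|$ for all $Q$. So $c=\chi_y(u)\in\oQp$ satisfies $|Q(c)|\leq|Q(t)|$ for all $Q$. Let now $P$ be the minimal polynomial of $c$. As $P(t)\neq0$, some $W=p^kP^m$ with $m\geq1$ satisfies $|W(t)|=1$. The residue field of $\C_p$ is algebraic over $\mathbb F_p$, so $|1-W(t)^N|<1$ for some $N\geq1$. But $1-W(c)^N=1$, a contradiction.
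\end{proof}

A maximal ideal $\mm$ of $A$ is {\em unitary} if it contains a prime number. We then write $A_{[\mm]}=A_\mm\cap\Q[X]$.

\begin{Lem}\label{structure}
Assume that $A$ has algebraic points and let $p$ be a prime.
\begin{itemize}
\item[$(i)$] For each $x\in\cX$, $B/\ker x$ is a finite extension of $\Q_p$. The space $\cX$ is metrizable and has a basis of clopen sets.
\item[$(ii)$] For each $s\in A$, there is $N\geq1$ such that $s^N(1-s^N)$ is nilpotent modulo $pA$.
\item[$(iii)$] If $\mm$ is a maximal ideal containing $p$, then $A_{[\mm]}/pA_{[\mm]}$ is local of dimension zero.
\end{itemize}
\end{Lem}

\begin{proof}
$(i)$ The point $\alpha=X(x)$ is algebraic, and the complete field $\Q_p[\alpha]$ is dense in $B/\ker x$. The countably many functions $x\mapsto|f(x)|$, $f\in\Q[X]$, separate the points of $\cX$ and take their values in the countable set $p^{\Q}\cup\{0\}$. They embed $\cX$ in a zero-dimensional metrizable space.

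$(ii)$ The open sets $\{x\mid|(s^{n!}(1-s^{n!}))(x)|<1\}$ increase with $n$. They cover $\cX$, because the residue fields are finite. So one of them equals $\cX$, and $s^N(1-s^N)\in J$ for some $N$.

$(iii)$ The map $A_{[\mm]}/pA_{[\mm]}\to A_\mm/pA_\mm$ is injective. If $s\in A\setminus\mm$, then by $(ii)$ a power of $1-s^N$ lies in $pA_\mm\cap\Q[X]=pA_{[\mm]}$, so $s$ is a unit modulo $pA_{[\mm]}$. Hence the map is bijective. If $s\in\mm$, then $s$ is nilpotent modulo $pA_\mm$ by $(ii)$.
\end{proof}

\section{Polynomial overrings in the local case}

In this section $p$ is fixed, $A\in\cR_p$ has algebraic points, and $A/pA$ is local of dimension zero. Then $\hA$ is local with maximal ideal $\hA\cap J$. Its residue field $\kappa$ is finite, since it embeds in the residue field of $B/\ker x$ for any $x\in\cX$.

\begin{Def}
A ring $T$ between $\hA$ and $B$ is {\em tame} if $J\cap I\subseteq T$ for some cofinite ideal $I$.
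\end{Def}

Recall that a ring $D\in\cR$ is {\em seminormal} if $f\in\Q[X]$ and $f^2,f^3\in D$ imply $f\in D$. By descending induction, $D$ then contains every $f$ such that $f^n\in D$ for all large $n$.

\begin{Lem}\label{semi}
The ring $\hA$ is tame if and only if $A=D\cap\IntQ(M)$ for some seminormal ring $D\in\cR$ and some matrix $M$ over $\Z_p$.
\end{Lem}

\begin{proof}
Let $D\supseteq A$ be seminormal. Every $j\in J$ is congruent modulo $p\hA$ to some $\iota(f)\in J$. All large powers of $f$ lie in $A$, so $f\in D$. Thus the ring corresponding to $D$ contains $J$. With Lemma~\ref{pullback}, this proves that the condition is sufficient.

Conversely, let $J\cap I\subseteq\hA$. The ring $\hA+J$ is local with maximal ideal $J$. If it contains $f^2$ and $f^3$, then either $f^2\in J$ and so $f\in J$, or $f^2$ is a unit and $f=f^3/f^2\in\hA+J$. Hence $D=\iota^{-1}(\hA+J)$ is seminormal. By Lemma~\ref{pullback}, it remains to see that $(\hA+J)\cap(\hA+I)=\hA$. This is clear if $I=B$. Otherwise, let $a+i\in\hA+J$ with $a\in\hA$ and $i\in I$. Then $i$ is a non-unit of $\hA+J$, so $i\in J\cap I\subseteq\hA$.
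\end{proof}

\subsection{Overrings of a tame ring}

The next proof adapts the two-point argument of the Stone--Weierstrass theorem (see \cite{Kap} for the non-Archimedean version of that theorem).

\begin{Prop}\label{suff}
If $\hA$ is tame, then every ring $T$ between $\hA$ and $B$ is matricial.
\end{Prop}

\begin{proof}
Let $J\cap I\subseteq\hA$, and consider the closed set $F=\{x\in\cX\mid|t(x)|\leq1\textrm{ for all }t\in T\}$. We first show that
\begin{equation}\label{small}
h\in I\ \textrm{ and }\ |h|<1\textrm{ on }F\quad\Longrightarrow\quad h\in T.
\end{equation}
The compact set where $|h|\geq1$ does not meet $F$. So it is covered by finitely many disjoint clopen sets $U_i$, on each of which some $t_i\in T$ satisfies $|t_i|>1$. The element $u_i=e_{U_i}t_i+1-e_{U_i}$ is a unit of $B$, and $e_{U_i}hu_i^{-n}\in J\cap I$ for large $n$. Multiplying by $t_i^n$, we get $e_{U_i}h\in T$. Since $(1-\sum_ie_{U_i})h\in J\cap I$, (\ref{small}) follows.

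Assume now that $g\in T+I'$ for every cofinite ideal $I'$, but $g\notin T$. Subtracting an element of $T$, we may assume $g\in I$. For $x,y\in F$, the choice $I'=I\cap\ker x\cap\ker y$ provides $t_{xy}\in T\cap I$ which agrees with $g$ at $x$ and $y$. In particular, $|g|\leq1$ on $F$.

Let $\nn$ be a maximal ideal of $T$ containing $\{s\in T\mid sg\in T\}$. For $x\in F$, the ideal $\nn_x=\{s\in T\mid|s(x)|<1\}$ is maximal, as $T/\nn_x$ embeds in a finite field. Let $F_\nn=\{x\in F\mid\nn_x=\nn\}$. There is $t\in T\cap I$ such that $|g-t|<1$ on $F_\nn$. Indeed, take $t=0$ if $F_\nn$ is empty. Otherwise fix $x\in F_\nn$ and take $t=t_{xx}$. For $y\in F_\nn$, the element $t_{xy}-t$ vanishes at $x$, so it lies in $\nn=\nn_y$, and it agrees with $g-t$ at $y$.

The compact set $C=\{y\in F\mid|(g-t)(y)|=1\}$ does not meet $F_\nn$. For each $y\in C$, choose $s_y\in\nn_y\setminus\nn$. By compactness, a finite product $s$ of the $s_y$ satisfies $|s|<1$ on $C$. By (\ref{small}), $s(g-t)\in T$. Hence $sg\in T$ although $s\notin\nn$, a contradiction.
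\end{proof}

\subsection{Construction of non-matricial overrings}

Let $\cF$ be the family of rings $\hA[g_1,\dots,g_r]$ with $r\geq0$ and $g_i\in J$. All large powers of the $g_i$ lie in $p\hA$. Hence each $T\in\cF$ is a finite $\hA$-module, and is local with maximal ideal $T\cap J$ and residue field $\kappa$. We need an exchange property and a descent property.

\begin{Lem}\label{exchange}
Let $T\in\cF$ and $g,h\in J$. If $g\notin T[h]$ and $h\notin T[g]$, then $g\notin T[g+h]$.
\end{Lem}

\begin{proof}
Let $S=T[g,h]$. The ring $S/(T\cap J)S$ is a finite local $\kappa$-algebra with residue field $\kappa$, and its maximal ideal $\nn$ is generated by $g$ and $h$. By Nakayama's lemma, an element $u\in S\cap J$ satisfies $S=T[u]$ if and only if it spans $\nn/\nn^2$. Neither $g$ nor $h$ spans this space, which therefore has dimension $2$. Hence $T[g+h]\neq S$, that is, $g\notin T[g+h]$.
\end{proof}

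\begin{Lem}\label{descent}
Let $T\in\cF$ be matricial and let $g\in J$ satisfy $g^2,g^3\in T$. If $T[g]$ is tame, then so is $T$.
\end{Lem}

\begin{proof}
We may assume $g\notin T$. Let $S=T[g]=T+Tg$. The proper ideal $\fa=\{a\in T\mid ag\in T\}$ contains $g^2$ and some power $p^c$. If $a+bg=0$ with $a,b\in T$, then $a,b\in\fa$. So we may define two maps from $S$ onto the local ring $T/\fa$ by
$$\pi(a+bg)=a+\fa,\qquad\partial(a+bg)=b+\fa.$$
Then $\pi$ is a ring homomorphism, $\partial(uw)=\pi(u)\partial(w)+\pi(w)\partial(u)$, and $\ker\partial=T$.

Choose a cofinite ideal $I$ such that $N=J\cap I\subseteq S$ and $g\notin T+I$. The last condition implies that $\partial(N)$ contains no unit. We claim that $\pi(N)=0$.

Let $e\in I$ be an idempotent and let $w\in N$. Both $eg$ and $ew$ lie in $N$. Applying $\partial$ to the equality $(ew)g=(ew)(eg)$, we get
$$\pi(ew)=\pi(ew)\,\partial(eg)+\pi(eg)\,\partial(ew).$$
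For $w=eg$, this reads $\pi(eg)(1-2\partial(eg))=0$, so $\pi(eg)=0$. For arbitrary $w$ it now reads $\pi(ew)(1-\partial(eg))=0$, so $\pi(ew)=0$. Next, given $w\in N$, choose a clopen set $U\supseteq Z(I)$ on which $|w|<|p^c|$. Then $e=1-e_U\in I$ and $w=ew+p^cw'$, where $w'=p^{-c}e_Uw\in N$. Thus $\pi(w)=0$, as claimed.

It follows that $T/\fa$ is a quotient of $S/(N+p^cS)$. This ring is finite: $S/(S\cap J)=\kappa$, and $(S\cap J)/N\subseteq B/I$ is a torsion-free $\Z_p$-module of finite rank, hence finite modulo $p^c$. So $S/T\cong T/\fa$ is finite. As $T$ is matricial, there is then a cofinite ideal $I'\subseteq I$ with $S\cap(T+I')=T$. Therefore $J\cap I'\subseteq T$.
\end{proof}

\begin{Thm}\label{local}
Every polynomial overring of $A$ is matricial if and only if $\hA$ is tame.
\end{Thm}

\begin{proof}
One implication is Proposition~\ref{suff}. Assume that all rings between $\hA$ and $B$ are matricial and that $\hA$ is not tame. An element $g\in J$ can be adjoined to a ring of $\cF$ by adjoining successively $g^n,g^{n-1},\dots,g$ with $n$ large, and each step is of the type considered in Lemma~\ref{descent}. Hence no ring of $\cF$ is tame.

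Consequently, there is a point $x\in\cX$ such that
\begin{equation}\label{wild}
e_U(J\cap I)\not\subseteq T\quad\textrm{for all clopen }U\ni x,\textrm{ all cofinite }I\textrm{ and all }T\in\cF.
\end{equation}
Otherwise, compactness gives a finite clopen partition $(U_i)$ of $\cX$ and inclusions $e_{U_i}(J\cap I_i)\subseteq T_i$ with $T_i\in\cF$. The ring generated by the $T_i$ would contain $J\cap\bigcap_iI_i$ and be tame.

Let $(U_n)$ be a decreasing basis of clopen neighbourhoods of $x$. Let $\mathfrak p$ be the kernel of $x$ in $\Q_p[X]$, and let $I_n$ be the closure of the image of $\mathfrak p^n$ in $B$. It is a cofinite ideal, since the finite-dimensional algebra $\Q_p[X]/\mathfrak p^n$ has dense image in $B/I_n$. For every cofinite ideal $I$,
\begin{equation}\label{shrink}
e_{U_n}I_n\subseteq I\quad\textrm{for all large }n.
\end{equation}
Indeed, for large $n$, $e_{U_n}$ is zero in the local factors of $B/I$ attached to points other than $x$, and $I_n$ is zero in the factor attached to $x$, if there is one.

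Fix $g\in J\setminus\hA$. We construct an increasing sequence of rings $T_n\in\cF$ with $g\notin T_n$, starting from $T_0=\hA$. Since $T_{n-1}$ is matricial, $g\notin T_{n-1}+I$ for some cofinite ideal $I$. By (\ref{wild}), there is
$$h_n\in e_{U_n}(J\cap I\cap I_n)\quad\textrm{with}\quad h_n\notin T_{n-1}[g].$$
As $T_{n-1}[h_n]\subseteq T_{n-1}+I$, we also have $g\notin T_{n-1}[h_n]$. By Lemma~\ref{exchange}, the ring $T_n=T_{n-1}[g+h_n]$ does not contain $g$.

The ring $T=\bigcup_nT_n$ does not contain $g$. Yet, for every cofinite ideal $I$, (\ref{shrink}) gives $g=(g+h_n)-h_n\in T+I$ for large $n$. So $T$ is not matricial, a contradiction.
\end{proof}

\section{Polynomial overrings as integer-valued polynomial rings over sets of $p$-adic matrices}

\noindent{\bf Notation}. For $R\in\cR$, let $\cM_p(R)$ be the set of matrices $M$ over $\Z_p$ such that $R\subseteq\IntQ(M)$. For $M$ of size $n$, let $V_k(M)$ be the $\Z[X]$-module $(\Z/p^k\Z)^n$ on which $X$ acts as $M$.

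\begin{Def}
The {\em saturation} $\overline{\cS}$ of a set $\cS$ of matrices over $\Z_p$ is the set of matrices $M$ such that, for every $k$, $V_k(M)$ is a subquotient of a finite direct sum of modules $V_k(N)$ with $N\in\cS$. The set $\cS$ is {\em saturated} if $\cS=\overline{\cS}$.
\end{Def}

Saturation plays the role that the topological closure has in \cite[Prop.\ 3.10]{CP}. The passage to annihilators modulo $p^k$ used below is standard; see \cite{Frisch}, and \cite{Chen} for congruence criteria for polynomial closures of matrices.

\begin{Prop}\label{closure}
If $A$ has algebraic points and $\cS\subseteq\cM_p(A)$, then $\cM_p(\IntQ(\cS))=\overline{\cS}$.
\end{Prop}

\begin{proof}
For $h\in\Z[X]$, we have $h/p^k\in\IntQ(M)$ if and only if $h$ annihilates $V_k(M)$. So $\IntQ(\cS)\subseteq\IntQ(M)$ if and only if, for every $k$, the ideal $\fa_k=\bigcap_{N\in\cS}\mathrm{Ann}\,V_k(N)$ annihilates $V_k(M)$. This clearly holds when $M\in\overline{\cS}$.

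Conversely, $\fa_k$ contains $p^kA\cap\Z[X]$. So it contains $p^k$ and, by Lemma~\ref{structure}$(ii)$, a monic polynomial in each $X_i$. Thus $\Z[X]/\fa_k$ is finite, and it embeds in a finite direct sum of modules $V_k(N)$, $N\in\cS$. Every finite module annihilated by $\fa_k$ is a quotient of a finite power of $\Z[X]/\fa_k$.
\end{proof}

We can now state our main result.

\begin{Thm}\label{main}
For a ring $A$ between $\Z[X]$ and $\Q[X]$, the following assertions are equivalent.
\begin{itemize}
\item[$(i)$] Every polynomial overring of $A$ is matricial.
\item[$(ii)$] The maps
$$R\mapsto(\cM_p(R))_p\qquad\textrm{and}\qquad(\cS_p)_p\mapsto\bigcap_p\IntQ(\cS_p)$$
are mutually inverse, inclusion-reversing bijections between the polynomial overrings of $A$ and the families of saturated sets $\cS_p\subseteq\cM_p(A)$.
\item[$(iii)$] The ring $A$ satisfies the two conditions:
\begin{itemize}
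\item[$(a)$] $A$ has algebraic points;
\item[$(b)$] for every prime $p$ and every maximal ideal $\mm$ of $A$ containing $p$, there are a seminormal ring $D\in\cR$ and a matrix $M$ over $\Z_p$ such that $A_\mm\cap\Q[X]=D\cap\IntQ(M)$.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{proof}
$(i)\Rightarrow(iii)$: Condition $(a)$ is Proposition~\ref{necalg}. By Lemma~\ref{structure}$(iii)$, Section 3 applies to $A_{[\mm]}$, and $(b)$ follows from Theorem~\ref{local} and Lemma~\ref{semi}.

$(iii)\Rightarrow(i)$: By the same results, every polynomial overring of every $A_{[\mm]}$ is matricial. Let $R$ be a polynomial overring of $A$. If $f\in\Q[X]\setminus R$, the proper ideal $\{a\in A\mid af\in R\}$ contains a non-zero integer, so it lies in a unitary maximal ideal $\mm$, and $f\notin RA_\mm$. Therefore $R$ is the intersection of the matricial rings $RA_\mm\cap\Q[X]$, with $\mm$ unitary.

$(i)\Rightarrow(ii)$: A matricial ring $R$ is equal to $\bigcap_p\IntQ(\cM_p(R))$. Since $(a)$ holds, each $\cM_p(R)$ is saturated by Proposition~\ref{closure}. If $R=\bigcap_p\IntQ(\cS_p)$, then $\cM_p(R)=\cM_p(R_{(p)})=\overline{\cS_p}$ by (\ref{loc}) and the same proposition.

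$(ii)\Rightarrow(i)$ is obvious.
\end{proof}

\begin{Rem}
If $A$ is seminormal, $(b)$ holds with the empty matrix, and the criterion reduces to $(a)$. In general the two conditions are independent. The ring $\Z[X]$ satisfies $(b)$ but not $(a)$. For $d=1$, consider the rings
$$A_j=\{f\in\Int(\Z)\mid a\equiv b\ (\mathrm{mod}\ p^j)\Rightarrow f(a)\equiv f(b)\ (\mathrm{mod}\ p^j)\}.$$
They contain $p^j\Int(\Z)$ and a multiplicative seminorm which is bounded on a ring is at most $1$ on it, so they have the same points as $\Int(\Z)$. Thus they satisfy $(a)$, by \cite{CP} and Proposition~\ref{necalg}. The ring $A_1$ is seminormal, so all its polynomial overrings are matricial. The ring $A_2$ is contained in the ring of Example~\ref{counter}, so it does not satisfy $(b)$.
\end{Rem}

The classification becomes more concrete when all the rings $A_\mm/pA_\mm$ are finite. In that case $A/pA$ has dimension zero, so its spectrum $\cY_p$ is a profinite space. For $y\in\cY_p$, the $p$-adic completion $O_y$ of the localization $A_y$ is free of finite rank over $\Z_p$. We denote by $f_y$ the image of $f\in\Q[X]$ in $O_y[1/p]$.

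\begin{Thm}\label{explicit}
Assume that $A_\mm/pA_\mm$ is finite for every prime $p$ and every maximal ideal $\mm\ni p$. Then the polynomial overrings of $A$ correspond bijectively to the families of rings $O_y\subseteq R_y\subseteq O_y[1/p]$, where $p$ is prime and $y\in\cY_p$, such that $\{y\in\cY_p\mid f_y\in R_y\}$ is open for all $p$ and all $f\in\Q[X]$. The ring attached to a family is
$$R=\{f\in\Q[X]\mid f_y\in R_y\textrm{ for all }y\}.$$
It is matricial, the condition at $y$ being given by one matrix of size at most $\mathrm{rank}\,O_y$.
\end{Thm}

\begin{proof}
By (\ref{loc}), it suffices to treat the overrings of $A_{(p)}$. The rings $A/p^kA$ have dimension zero, so every $p$-primary torsion $A$-module maps onto each of its localizations. The localization of $\Q[X]/A_{(p)}$ at $y$ is $O_y[1/p]/O_y$.

Given $R$, let $R_y$ be the sum of $O_y$ and the image of $R$. It is the closure of this image, hence a ring, and $R_y/O_y$ is the localization of $R/A_{(p)}$ at $y$. Thus $\{y\mid f_y\notin R_y\}$ is the support of the class of $f$ in $\Q[X]/R$. It is closed, and it is empty exactly when $f\in R$.

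Conversely, let $R$ be the ring attached to a family $(R_y)$, and let $z\in R_y$. Choose $f$ with $f_y\equiv z$ modulo $O_y$, then $k\geq1$ with $p^kf\in A_{(p)}$, and a clopen set $U\ni y$ such that $f_{y'}\in R_{y'}$ for all $y'\in U$. If $e\in A$ lifts the idempotent of $A/p^kA$ defined by $U$, then $ef\in R$ and $(ef)_y\equiv z$ modulo $O_y$. So the family is recovered from $R$. The last assertion follows from Lemma~\ref{pullback}, applied to the kernel of $B\to O_y[1/p]$.
\end{proof}

\begin{Ex}
Fix $k\geq1$. Let $A$ be the ring of polynomials whose Taylor coefficients of order $<k$ are integers at every point of $\Z^d$, and let $\Lambda=\Z_p[\varepsilon_1,\dots,\varepsilon_d]/(\varepsilon_1,\dots,\varepsilon_d)^k$. The map $f\mapsto(\alpha\mapsto f(\alpha+\varepsilon))$ embeds $A/p^mA$ in $C(\Z_p^d,\Lambda/p^m\Lambda)$.

This embedding is onto. Let $U=a+p^s\Z_p^d$ with $a\in\Z^d$ and $s\geq m$. By Mahler's theorem, some $e\in\Int(\Z^d)$ is congruent to $1_U$ modulo $p^m$. Let $c$ be a common denominator of the coefficients of $e$, and let $n=k!\,p^mc^k$. By the binomial formula, $e^n$ lies in $A$ and maps to $1_U$. Then $(X_i-a_i)e^n$ maps to $\varepsilon_i1_U$.

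Hence $\cY_p=\Z_p^d$ and $O_y=\Lambda$. The polynomial overrings of $A$ therefore correspond to the families, indexed by $p$, of open subsets of $\Z_p^d\times\Lambda[1/p]$ whose fibres $R_\alpha$ are rings containing $\Lambda$.

For $k=1$, each $R_\alpha$ is $\Z_p$ or $\Q_p$, and the condition is that $F_p=\{\alpha\mid R_\alpha=\Z_p\}$ be closed. For $d=k=1$, this is the theorem of \cite{CP}.

For $d=1$ and $k=2$, the proper rings $R_\alpha$ are the $\Z_p+p^{-\nu}\Z_p\varepsilon$ with $0\leq\nu\leq\infty$. So each polynomial overring of $\{f\mid f,f'\in\Int(\Z)\}$ is uniquely of the form
$$\{f\in\Q[X]\mid f(\alpha)\in\Z_p\textrm{ and }v_p(f'(\alpha))\geq-\nu_p(\alpha)\textrm{ for all }p\textrm{ and all }\alpha\in F_p\},$$
where $F_p\subseteq\Z_p$ is closed and $\nu_p:F_p\to\N\cup\{\infty\}$ is lower semicontinuous.
\end{Ex}

\section{Polynomial overrings of $\Z[X]$ as integer-valued polynomial rings at limits of integer matrices}

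Let $\cM$ be the set of matrices over $\Z$, of all sizes. We write $M\equiv_mN$ if the same polynomials $h\in\Z[X]$ of degree at most $m$ satisfy $h(M)\equiv0$ and $h(N)\equiv0$ modulo $m$. This equivalence relation has finitely many classes, and $\equiv_{m'}$ refines $\equiv_m$ when $m$ divides $m'$. Consider the profinite space
$$\widehat{\cM}=\varprojlim_m\ \cM/\!\equiv_m.$$
On matrices of size one, $\equiv_m$ is the usual congruence, so the closure of $\Z^d$ in $\widehat{\cM}$ is $\hZ^d$.

\begin{Def}
Let $\xi=(\xi_m)\in\widehat{\cM}$. Write $f\in\Q[X]$ as $h/m$ with $h\in\Z[X]$ and $\deg h\leq m$. We say that $f$ is {\em integer-valued at} $\xi$ if it is integer-valued on the class $\xi_m$; this does not depend on $m$. These polynomials form a ring $\IntQ(\xi)\in\cR$, which meets $\Q$ in $\Z$.
\end{Def}

By construction, $\xi$ is determined by $\IntQ(\xi)$. The point is to show that every ring occurs. We begin with a local statement, whose proof uses a compact form of Chevalley's lemma.

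\begin{Lem}\label{localorder}
Let $A\in\cR$ be a finitely generated ring and let $g\in\Q[X]\setminus A_{(p)}$. There are a finite product $L$ of finite extensions of $\Q_p$, a $\Z_p$-order $\Lambda$ of $L$ and $\beta\in\Lambda^d$ such that $A(\beta)\subseteq\Lambda$ and $g(\beta)\notin\Lambda$.
\end{Lem}

\begin{proof}
Multiplying $g$ by an integer, we may assume that $g=a/p$ with $a\in A\setminus pA$. Let $\mm$ be a maximal ideal containing $(pA:_Aa)$ and let $C$ be the $\mm$-adic completion of $A$. The ring $C$ is compact, since $A/\mm$ is finite. It is reduced, since $A$ is an excellent domain \cite[7.8.3]{EGA}. By faithful flatness over $A_\mm$, $p$ is not a zero divisor in $C$ and $a\notin pC$. Hence $a\notin pC+\mm^nC$ for some $n$.

The punctured spectrum of a Noetherian local ring is a Jacobson scheme, whose closed points are the primes with quotient of dimension one \cite[10.5.9]{EGA}. So the primes $P$ of $C$ with $p\notin P$ and $\dim C/P=1$ have intersection zero. For such a prime, $C/(P+pC)$ is finite, so $C/P$ is an order in a finite extension of $\Q_p$. The ideals $P$ are closed and $\mm^nC$ is open. By compactness, some finite intersection $P_1\cap\dots\cap P_s$ lies in $\mm^nC$. Let $\Lambda=C/(P_1\cap\dots\cap P_s)$ and let $\beta$ be the image of $X$. Then $a(\beta)\notin p\Lambda$.
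\end{proof}

\begin{Prop}\label{globalorder}
Let $A\in\cR$ be a finitely generated ring with $A\cap\Q=\Z$, and let $g_1,\dots,g_r\in\Q[X]\setminus A$. There is a $d$-tuple $\alpha$ of algebraic integers such that $A(\alpha)$ is an order of the number field $\Q(\alpha)$ containing none of the $g_j(\alpha)$.
\end{Prop}

\begin{proof}
Choose $N>1$ such that $\Z[1/N][X]$ contains $A$ and the $g_j$. Each $g_j$ lies outside $A_{(p)}$ for some $p\mid N$. For each $p\mid N$, apply Lemma~\ref{localorder} to $1/p$ and to every $g_j\notin A_{(p)}$, and take the product. We obtain $L_p\neq0$, $\Lambda_p$ and $\beta_p$ such that
\begin{equation}\label{open}
A(\beta_p)\subseteq\Lambda_p,\qquad g_j(\beta_p)\notin\Lambda_p\ \textrm{ whenever }g_j\notin A_{(p)}.
\end{equation}
These conditions are open in $\beta_p$, since $A$ is finitely generated and $\Lambda_p$ is clopen in $L_p$.

Replacing these data by Cartesian powers, we may assume that all the $L_p$ have the same dimension $n$. Each $L_p$ is defined by a monic separable polynomial of degree $n$ over $\Q_p$. Approximate these polynomials simultaneously by a monic polynomial over $\Q$ which is Eisenstein at a prime not dividing $N$. By Krasner's lemma, it defines a number field $K$ with $K\otimes\Q_p\cong L_p$ for all $p\mid N$. The ring $O_K$ is dense in the product of the maximal orders of the $L_p$. So some $\alpha\in O_K^d$ satisfies (\ref{open}) in place of $\beta_p$ for all $p\mid N$. The elements of $A(\alpha)$ are integral above these primes and lie in $O_K[1/N]$. Hence $A(\alpha)$ is an order of $\Q(\alpha)$, and it contains no $g_j(\alpha)$ by (\ref{open}).
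\end{proof}

In particular, such a ring $A$ is of the form $\IntQ(\cS)$ for a set $\cS$ of integer matrices. For arbitrary rings we pass to the limit, in the way valuation domains are attached to pseudo-convergent sequences (see \cite{PerStacked}).

\begin{Thm}\label{all}
The map $\xi\mapsto\IntQ(\xi)$ is a bijection from $\widehat{\cM}$ onto the set of all rings $R$ such that $\Z[X]\subseteq R\subseteq\Q[X]$ and $R\cap\Q=\Z$. Moreover, for every such $R$ there are orders $O_k$ in number fields and points $\alpha_k\in O_k^d$ such that
$$R=\{f\in\Q[X]\mid f(\alpha_k)\in O_k\textrm{ for all large }k\}.$$
\end{Thm}

\begin{proof}
Enumerate $R=\{f_1,f_2,\dots\}$ and $\Q[X]\setminus R=\{g_1,g_2,\dots\}$. Proposition~\ref{globalorder}, applied to $A_k=\Z[X,f_1,\dots,f_k]$ and $g_1,\dots,g_k$, gives $\alpha_k$ and an order $O_k=A_k(\alpha_k)$. For $k\geq j$, we have $f_j(\alpha_k)\in O_k$ and $g_j(\alpha_k)\notin O_k$. This proves the formula.

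Let $M_k\in\cM$ represent multiplication by $\alpha_k$ in a basis of $O_k$, so that $\IntQ(M_k)=\{f\mid f(\alpha_k)\in O_k\}$. The class of a matrix under $\equiv_m$ is determined by which of finitely many polynomials are integer-valued at it. So the class of $M_k$ is eventually constant for each $m$. Thus $(M_k)$ converges to a point $\xi\in\widehat{\cM}$, and $\IntQ(\xi)=R$. Injectivity was noted above.
\end{proof}

\begin{Rem}
The condition $R\cap\Q=\Z$ is only a normalization. Let $R\in\cR$ and let $\Sigma$ be the set of primes which are invertible in $R$. By (\ref{loc}), there is a unique $R'\in\cR$ with $R'_{(p)}=\Z_{(p)}[X]$ for $p\in\Sigma$ and $R'_{(p)}=R_{(p)}$ otherwise. Then $R'\cap\Q=\Z$ and $R=R'[\Sigma^{-1}]$. So every ring between $\Z[X]$ and $\Q[X]$ is of the form $\IntQ(\xi)[\Sigma^{-1}]$. By Theorem~\ref{main}, limits can be replaced by sets of $p$-adic matrices for all polynomial overrings of $A$ exactly when $A$ satisfies $(a)$ and $(b)$.
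\end{Rem}

\end{document}
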